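\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbp}{\mathbb{P}}
\newcommand{\bbd}{\mathbb{D}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title[A short proof of the hole probability asymptotics]
{A Short Proof of the Hole Probability Asymptotics for Gaussian Entire Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $f(z)=\sum_{n\ge0}\xi_na_nz^n$ be a non-constant entire function, where
the $\xi_n$ are independent standard complex Gaussians, $a_n\ge0$ and
$a_0>0$. Nishry proved that, outside a set of radii of finite logarithmic
measure, $f$ is zero-free in $\{|z|<r\}$ with probability
$\exp(-S(r)+o(S(r)))$, where
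\[
S(r)=2\sum_{n\ge0}\log^+(a_nr^n).
\]
We give an elementary proof, with the remainder
$O(\sqrt{S(r)}\log^2S(r))$. When there are no zeros, Carath\'eodory's
inequality for $\log f$ confines each Taylor coefficient to a small disk whose
center depends only on the preceding coefficients. The probabilities of these
disks can then be multiplied.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi_0,\xi_1,\ldots$ be independent standard complex Gaussians, and let
\[
f(z)=\sum_{n=0}^{\infty}\xi_na_nz^n .
\]
The deterministic numbers $a_n\ge0$ satisfy $a_0>0$ and $a_n^{1/n}\to0$, so
that $f$ is almost surely entire. We leave aside constant $f$, which almost
surely has no zeros. Put
\[
p_H(r)=-\log\bbp\bigl(f(z)\ne0\text{ for all }|z|<r\bigr),
\qquad
S(r)=2\sum_{n\ge0}\log^+(a_nr^n).
\]
The main theorem of Nishry's paper \cite{Ni3} says that $p_H(r)\sim S(r)$ for
most large $r$, however irregular the $a_n$ are. We prove it in the following
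form.

\begin{thm}\label{thm:main}
The sequence $\{a_n\}$ determines a set $E\subset[1,\infty)$ with
$\int_E dr/r<\infty$ such that, as $r\to\infty$ outside $E$,
\[
p_H(r)=S(r)+O\bigl(\sqrt{S(r)}\,\log^2S(r)\bigr).
\]
In particular, $p_H(r)=S(r)+o(S(r))$ along these radii.
\end{thm}

For $a_n=1/\sqrt{n!}$, Sodin and Tsirelson \cite{ST} found the order of
$p_H(r)$. Nishry obtained the asymptotics for that sequence in \cite{Ni1}, for
log-concave sequences in \cite{Ni2}, and in general in \cite{Ni3}, with the
remainder $O(S^{2/3+\varepsilon})$. His thesis \cite{Ni4} has
$O(S^{1/2+\varepsilon})$. Kuryliak and Skaskiv \cite{KS} state further
estimates for the remainder.\footnote{Their argument for the lower bound on
$p_H$ takes an almost sure estimate for Steinhaus series, valid beyond a
random radius, and applies it at a fixed radius. We do not see how to justify
that step, and we use nothing from \cite{KS}.}
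Another approach, through the joint density of the zeros and an energy
minimization problem, treats special sequences $\{a_n\}$ \cite{GN,Du}.

The hard half of the theorem is the lower bound for $p_H$. In \cite{Ni3} it is
proved by studying the correlated values of $f$ at many points of a circle.
This requires control of the logarithmic derivative, a discretization of the
mean value formula, a choice of points with a large covariance determinant,
and a volume estimate in high dimension. We work with the independent Taylor
coefficients instead, and all four steps are replaced by
Lemma~\ref{lem:disk} and successive conditioning.

Lemma~\ref{lem:disk} itself is classical. It is Carath\'eodory's coefficient
inequality applied to the logarithm of a bounded zero-free function, a
standard device in work on the Krzy\.z problem (see \cite{HSZ}). Our
contribution is its use for hole probabilities, which we have not seen
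elsewhere. From \cite{ST,Ni3} we keep the ideas of producing a hole by a
dominant constant term and of discarding the event that $f$ is very large. The
exceptional set comes from the familiar growth argument of Borel. All of these
ingredients are proved below.

\section{Preliminaries}

\subsection{Notation and assumptions}

Let $\bbd$ be the open unit disk. The letter $C$ stands for positive constants
independent of $r$, and we often omit the argument $r$. For $r\ge1$ write
\[
\sigma_n=a_nr^n,\qquad c_n=\xi_n\sigma_n,\qquad
F(z)=f(rz)=\sum_{n\ge0}c_nz^n .
\]
Let $H$ be the event that $F$ has no zeros in $\bbd$, so that
$p_H=-\log\bbp(H)$.

Since $f$ is non-constant, $S(r)\to\infty$. The term $n=0$ of $S$ is a
constant and has no effect on Theorem~\ref{thm:main}, so from now on we take
\[
S=2\sum_{n\ge1}\log^+\sigma_n .
\]

\subsection{A majorant of $S(r)$, and the exceptional set}

Define
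\[
T=2\sum_{n\ge1}\log^+(n^3\sigma_n),\qquad
N=\{n\ge1:\ n^3\sigma_n\ge1\},\qquad
m=2\sum_{n\in N}n .
\]
The factor $n^3$ will spare us a separate treatment of the tail of the series.
The set $N$ is finite and increases with $r$, and $T\ge S\to\infty$. Fix
$r_0\ge1$ with $T(r_0)\ge e$. We only consider $r\ge r_0$, so $N$ is non-empty
and $m\ge2$.

The elements of $N$ are distinct positive integers, hence $\#N\le\sqrt m$. For
$n\in N$, the factor $n^3$ increases $\log^+\sigma_n$ by at most
$3\log n\le3\log m$. For $n\notin N$, the terms of both $S$ and $T$ vanish.
Thus
\begin{equation}\label{eq:ST}
S\le T\le S+6\sqrt m\,\log m .
\end{equation}

\begin{lem}\label{lem:growth}
The set $E=\{r\ge r_0:\ m(r)>T(r)\log^2T(r)\}$ satisfies $\int_E dr/r\le1$.
\end{lem}

\begin{proof}
As a function of $\log r$, $T$ is continuous and piecewise linear, with slope
$m$. Therefore
\[
\int_E\frac{dr}{r}
\le\int_{r_0}^{\infty}\frac{m(r)}{T(r)\log^2T(r)}\,\frac{dr}{r}
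\le\int_e^{\infty}\frac{dt}{t\log^2t}=1 .\qedhere
\]
\end{proof}

\subsection{Gaussian distributions}

If $\sigma_n>0$, then $c_n$ has density
$(\pi\sigma_n^2)^{-1}e^{-|z|^2/\sigma_n^2}$, and
$\bbp(|c_n|>t)=e^{-t^2/\sigma_n^2}$ for $t>0$. Since $e^{-x}\le1/(1+x)$,
\begin{equation}\label{eq:below}
\bbp(|c_n|\le t)\ge\bigl(1+\sigma_n^2/t^2\bigr)^{-1},
\end{equation}
which is also true when $\sigma_n=0$. Bounding the density by its maximum
gives, for $\sigma_n>0$,
\begin{equation}\label{eq:above}
\bbp(|c_n-w|\le t)\le t^2/\sigma_n^2\qquad\text{for every }w\in\mathbb{C}.
\end{equation}

\subsection{Strategy of the proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} below show that, for every
large $r$,
\[
S-C\sqrt m\,\log T\le p_H\le T+C .
\]
The theorem follows at once from these two bounds.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two bounds and \eqref{eq:ST}, for every large $r$,
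\begin{equation}\label{eq:allr}
|p_H-S|\le C\sqrt m\,\log(mT).
\end{equation}
Outside the set $E$ of Lemma~\ref{lem:growth} we have $m\le T\log^2T$, so
$\sqrt m\,\log(mT)\le C\sqrt T\log^2T=o(T)$. Then \eqref{eq:ST} gives
$T\le2S$ for large $r\notin E$, and the right-hand side of \eqref{eq:allr} is
$O(\sqrt S\log^2S)$.
\end{proof}

\begin{rem*}
Suppose that $S(2r)=O(S(r))$, as happens for $a_n=1/\sqrt{n!}$ and for
$a_n\sim1/\Gamma(\alpha n+1)$ with $\alpha>0$. Since $n^3\le3^n$, we have
$T(r)\le S(3r)$. Since the slope $m$ is non-decreasing, $m(r)\le T(er)$. So
$T$ and $m$ are both $O(S)$, and \eqref{eq:allr} gives
$p_H=S+O(\sqrt S\log S)$ with no exceptional set. This recovers the estimate
stated in \cite{Ni3} for these sequences.
\end{rem*}

\section{Upper Bound for $p_H(r)$}

\begin{prop}\label{prop:upper}
We have $p_H\le T+2+4/a_0^2$.
\end{prop}

\begin{proof}
Suppose that $|c_0|>2$ and that $|c_n|\le n^{-2}$ for all $n\ge1$. Since
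$\sum n^{-2}<2$, the function $F$ then has no zeros in $\bbd$. By independence
and \eqref{eq:below},
\[
p_H\le\frac{4}{a_0^2}+\sum_{n\ge1}\log\bigl(1+n^4\sigma_n^2\bigr).
\]
Now $1+n^4\sigma_n^2\le(1+n^{-2})\max(1,n^6\sigma_n^2)$, so the last sum is at
most $\sum n^{-2}+T\le2+T$.
\end{proof}

\section{Bounds for the Function and its Coefficients}

The lower bound rests on two lemmas, of which the second is deterministic.

\subsection{A bound on the modulus}

Put $M=\sum_{n\ge0}|c_n|$, so that $|F|\le M$ in $\bbd$.

\begin{lem}\label{lem:size}
For large $r$, the event $B=\{|c_0|>T\}\cup\{M>e^{2T}\}$ has probability at
most $e^{-T}$.
\end{lem}

\begin{proof}
By the definition of $T$, we have $\sigma_n\le n^{-3}e^{T/2}$ for all
$n\ge1$. As $\Ex|\xi_n|\le1$, it follows that $\Ex M\le a_0+2e^{T/2}$. By
Markov's inequality,
\[
\bbp(B)\le e^{-T^2/a_0^2}+\bigl(a_0+2e^{T/2}\bigr)e^{-2T}=o(e^{-T}).\qedhere
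\]
\end{proof}

\subsection{The coefficients of a zero-free function}

\begin{lem}\label{lem:disk}
For each $n\ge1$ there is a continuous function $w_n$ on
$(\mathbb{C}\setminus\{0\})\times\mathbb{C}^{n-1}$ with the following
property. If $F(z)=\sum_{k\ge0}c_kz^k$ is any analytic function with
$0<|F|\le M$ in $\bbd$, then
\[
|c_n-w_n(c_0,\ldots,c_{n-1})|\le2|c_0|\log\frac{M}{|c_0|}.
\]
\end{lem}

\begin{proof}
Since $F$ has no zeros, $F=c_0e^{g}$ with $g(z)=\sum_{k\ge1}g_kz^k$ analytic
in $\bbd$. The harmonic function
$u=\log(M/|F|)=\log(M/|c_0|)-\operatorname{Re}g$ is non-negative. So for
$0<\rho<1$,
\[
|g_n|\rho^n
=\left|\frac1\pi\int_0^{2\pi}u(\rho e^{i\theta})e^{-in\theta}\,d\theta\right|
\le\frac1\pi\int_0^{2\pi}u(\rho e^{i\theta})\,d\theta=2u(0).
\]
Letting $\rho\to1$, we obtain Carath\'eodory's inequality
$|g_n|\le2\log(M/|c_0|)$.

Near the origin,
\[
g=\log(1+h)=h-\frac{h^2}{2}+\frac{h^3}{3}-\cdots,
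\qquad h(z)=\sum_{k\ge1}\frac{c_k}{c_0}z^k .
\]
The coefficient of $z^n$ in $h$ is $c_n/c_0$. In $h^j$ with $j\ge2$, it is a
polynomial in $c_1/c_0,\ldots,c_{n-1}/c_0$, and it vanishes for $j>n$. Hence
\[
g_n=\frac{c_n}{c_0}
-Q_n\Bigl(\frac{c_1}{c_0},\ldots,\frac{c_{n-1}}{c_0}\Bigr),
\]
where the polynomial $Q_n$ depends only on $n$. With $w_n=c_0Q_n$ we have
$c_n-w_n=c_0g_n$, and the lemma follows.
\end{proof}

For example, $w_1=0$ and $w_2=c_1^2/(2c_0)$. We need no estimate for $w_n$,
because \eqref{eq:above} holds for every center.

\section{Lower Bound for $p_H(r)$}

\begin{prop}\label{prop:lower}
For every large $r$, we have $p_H\ge S-C\sqrt m\,\log T$.
\end{prop}

\begin{proof}
On $H\setminus B$ we have $0<|c_0|\le T$ and $M\le e^{2T}$. Since
$x\log(1/x)\le1/e$ for $x>0$, on this event
\[
2|c_0|\log\frac{M}{|c_0|}\le4T^2+\frac2e\le5T^2 .
\]
By Lemma~\ref{lem:disk}, $H\setminus B$ is therefore contained in each of the
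events
\[
A_n=\bigl\{c_0\ne0,\ |c_n-w_n(c_0,\ldots,c_{n-1})|\le5T^2\bigr\},
\qquad n\ge1 .
\]

Let $J=\{n\ge1:\ \sigma_n\ge1\}$. Then $\prod_{n\in J}\sigma_n^2=e^{S}$, and
$\#J\le\sqrt m$ because $J\subset N$. Since $c_n$ is independent of
$c_0,\ldots,c_{n-1}$, the bound \eqref{eq:above} gives
\[
\bbp(A_n\mid c_0,\ldots,c_{n-1})\le\frac{25T^4}{\sigma_n^2},\qquad n\in J .
\]
The events $A_k$ with $k<n$ are determined by $c_0,\ldots,c_{n-1}$. So we can
remove the indices of $J$ one at a time, starting with the largest, and get
\[
\bbp(H\setminus B)\le\bbp\Bigl(\bigcap_{n\in J}A_n\Bigr)
\le\prod_{n\in J}\frac{25T^4}{\sigma_n^2}
\le(25T^4)^{\sqrt m}\,e^{-S}.
\]
By Lemma~\ref{lem:size}, $\bbp(B)\le e^{-T}\le e^{-S}$. Hence
$\bbp(H)\le2(25T^4)^{\sqrt m}e^{-S}$, and taking logarithms finishes the
proof.
\end{proof}

\end{document}
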